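\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Id}{\mathrm I}
\newcommand{\cG}{\overline\Gamma}
\newcommand{\hA}{\widehat A}
\newcommand{\eps}{\varepsilon}

\title[Rigidity without convexity]{Rigidity for entire solutions to the $k$-Hessian equation without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

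\begin{abstract}
We prove that for $2\le k\le n$ a $C^2$ entire solution of $\sigma_k(D^2u)=1$ in $\R^n$ is a quadratic polynomial whenever it lies above a convex function $w$ with $\sigma_k(D^2w)\ge c_0>0$. Nothing is assumed about the Hessian of $u$, and no growth rate is prescribed. This contains both the rigidity theorem for convex solutions and the one for solutions with a positive quadratic lower bound. It follows from a necessary and sufficient condition on sublevel sets. We also prove rigidity for $l$-convex solutions with $2l>n+k$.
\end{abstract}

\maketitle

\section{Introduction}

For a real symmetric matrix, let $\sigma_k$ be the $k$-th elementary symmetric function of its eigenvalues. This paper concerns entire solutions of
\begin{equation}\label{eq:main}
 \sigma_k(D^2u)=1\qquad\text{in }\R^n.
\end{equation}
When $3\le k\le n-1$, two different hypotheses are known to make such a solution quadratic. One is convexity, by Zhou and Zhu \cite{ZZ}. The other, by Hu and Jiao \cite{HJ}, is the lower bound
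\begin{equation}\label{eq:lower}
 u(x)\ge a|x|^2-b,\qquad a>0.
\end{equation}
We show that both are cases of one condition, which involves no derivative of $u$ and prescribes no rate of growth.

\begin{theorem}\label{thm:main}
Let $2\le k\le n$, and let $u\in C^2(\R^n)$ satisfy \eqref{eq:main}. Suppose $u\ge w$ for a convex function $w:\R^n\to\R$ with $\sigma_k(D^2w)\ge c_0>0$ in the viscosity sense. Then
\[
 u(x)=\tfrac12x^TQx+p\cdot x+b
\]
with a constant matrix $Q\ge0$, $p\in\R^n$, and $b\in\R$.
\end{theorem}

The inequality for $w$ means that $\sigma_k(D^2\phi)\ge c_0$ for every quadratic polynomial $\phi$ touching $w$ from above at some point. The choice $w=u$ gives the theorem of Zhou and Zhu and, for $k=n$, that of J\"orgens, Calabi, and Pogorelov \cite{Jorgens,Calabi,Pogorelov}. The choice $w=a|x|^2-b$ gives the theorem of Hu and Jiao. Our proof does not use these theorems.

\vspace{0.7\baselineskip}

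Let $\Gamma_k$ be the cone where $\sigma_1,\ldots,\sigma_k$ are all positive. We call $u$ admissible if $D^2u\in\Gamma_k$ everywhere, and $l$-convex if $D^2u\in\cG_l$ everywhere. For $E\subset\R^n$, set
\[
 \mathcal S_k(E)=\inf_{\dim W=k}\mathcal H^k\bigl(\pi_W(\conv E)\bigr),
\]
where $\pi_W$ is the orthogonal projection onto the subspace $W$. Thus $\mathcal S_k(E)$ measures the smallest $k$-dimensional shadow of the convex hull of $E$. Every solution that is bounded below has $\mathcal S_k(\{u<t\})\ge c(n,k)t^{k/2}$ for large $t$; see Section~\ref{sec:entire}. Theorem~\ref{thm:main} comes from the fact that only quadratic polynomials attain this order.

\begin{theorem}\label{thm:criterion}
Let $2\le k\le n$, and let $u\in C^2(\R^n)$ be a solution of \eqref{eq:main} that is bounded below. The following are equivalent.
\begin{enumerate}
\item[(i)] $u$ is a quadratic polynomial.
\item[(ii)] $\mathcal S_k(\{u<t\})=O(t^{k/2})$ as $t\to\infty$.
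\item[(iii)] $u$ is admissible, and there is $L\ge1$ such that $\conv\{u<t\}\subset\{u<Lt\}$ for all large $t$.
\end{enumerate}
\end{theorem}

For example, a solution is quadratic in each of the following cases, where $c,C>0$.
\begin{enumerate}
\item[(a)] It is admissible, bounded below, and has convex sublevel sets.
\item[(b)] $u\ge c\sum_{i=1}^k|x_i|^{p_i}-C$, where $p_i>0$ and $\sum_i1/p_i\le k/2$.
\item[(c)] $u\ge c|x|^p-C$ and $D^2u\ge-C(1+|x|)^{p-2}\Id$ for some $p>1$.
\end{enumerate}
Case (b) satisfies (ii). In case (c), $u$ has a minimum and is therefore admissible. The function $\phi=u+C'(1+|x|^2)^{p/2}$ is convex for large $C'$, and $u\le\phi\le C''(u+C'')$. Hence (iii) holds.

\vspace{0.7\baselineskip}

Rigidity under \eqref{eq:lower} was first obtained by Bao, Chen, Guan, and Ji \cite{BCGJ} for strictly convex solutions. Their convexity hypothesis was relaxed by Li, Ren, and Wang \cite{LRW}, Chu and Dinew \cite{CD}, and Zhang \cite{Zhang}. Wang and Bao \cite{WB} replaced it by a quadratic upper bound. Tu \cite{Tu} removed it for $k=n-1$, B.~Wang \cite{BW} for $2k>n$, and Hu and Jiao \cite{HJ} for all $k$. These arguments rescale by dilations, so they need the sublevel sets to lie in balls of the natural radius. Zhou and Zhu \cite{ZZ} allow sections of any shape, but their normalization, Legendre transform, and constant rank arguments need convexity.

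For $k=2$, Chang and Yuan \cite{CY} treated almost convex solutions, and Shankar and Yuan \cite{SY} treated all semiconvex ones, with no growth condition. Qiu, Yan, Zhou, and Zhu \cite{QYZZ} extended the latter result to $\sigma_k/\sigma_l=1$ with $k-l\le2$. Table~\ref{tab} lists the results for \eqref{eq:main}. Theorem~\ref{thm:main} contains every earlier entry except the last.

\begin{table}[t]
\centering
\caption{Hypotheses under which entire solutions of \eqref{eq:main} are quadratic.}\label{tab}
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}llll@{}}
\toprule
Work & Range & Condition on $D^2u$ & Condition on $u$\\
\midrule
\cite{Jorgens,Calabi,Pogorelov} & $k=n$ & Convex & None\\
Zhou--Zhu \cite{ZZ} & $3\le k<n$ & Convex & None\\
Bao--Chen--Guan--Ji \cite{BCGJ} & $2\le k<n$ & $D^2u>0$ & \eqref{eq:lower}\\
Li--Ren--Wang \cite{LRW} & $2\le k<n$ & $(k+1)$-convex & \eqref{eq:lower}\\
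Chu--Dinew \cite{CD} & $2\le k<n$ & Admissible, $\sigma_{k+1}\ge-A$ & \eqref{eq:lower}\\
Zhang \cite{Zhang} & $3\le k<n$ & Semiconvex & \eqref{eq:lower}\\
Wang--Bao \cite{WB} & $2\le k\le n$ & Admissible & Two-sided quadratic\\
Tu \cite{Tu}, B.~Wang \cite{BW} & $n/2<k<n$ & Admissible & \eqref{eq:lower}\\
Hu--Jiao \cite{HJ} & $2\le k\le n$ & None & \eqref{eq:lower}\\
Shankar--Yuan \cite{SY} & $k=2$ & Semiconvex & None\\
\midrule
Theorem~\ref{thm:main} & $2\le k\le n$ & None & Above a convex subsolution\\
Theorem~\ref{thm:almost} & $2\le k<n$ & $l$-convex, $2l>n+k$ & None\\
\bottomrule
\end{tabular}
\end{table}

Convexity of $w$ cannot be weakened to admissibility in Theorem~\ref{thm:main}, as one sees by taking $w=u$ in the nonpolynomial examples of Warren \cite{Warren}. It is conjectured that all admissible semiconvex solutions are quadratic; see \cite{CY,BW}. We do not settle this conjecture. We prove it for the following class, whose members need not be bounded below by an affine function.

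\begin{theorem}\label{thm:almost}
Let $2\le k<n$, and let $u\in C^2(\R^n)$ be an admissible solution of \eqref{eq:main}. Suppose that for some $\vartheta\in(0,1)$,
\begin{equation}\label{eq:almost}
 \vartheta D^2u+\lambda_{\min}(D^2u)\Id\in\cG_k\qquad\text{in }\R^n.
\end{equation}
Then $u$ is a quadratic polynomial. Condition \eqref{eq:almost} holds if $u$ is $l$-convex and $2l>n+k$.
\end{theorem}

\vspace{0.7\baselineskip}

We outline the proof of Theorem~\ref{thm:criterion}. Condition (ii) places each large sublevel set in a cylinder over a $k$-dimensional ellipsoid. These ellipsoids may be very eccentric and may turn as the height increases. The shape of the sublevel set inside its cylinder is unknown, and there is no upper bound for $u$.

To each cylinder we attach an admissible saddle quadratic with the same eccentricity; saddle barriers also appear in \cite{XHu}. Added to the distance barrier of Hu and Jiao \cite{HJ}, it gives a H\"older estimate at the scale of the shortest axis. Added to a half-space barrier, it shows that the ellipsoids expand at a definite rate.

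Next we average $u$ against a Green function on a subspace of dimension $n-k+1$ and estimate the difference between the average and $u$. Hu and Sheng \cite{HS} used such averages, over full balls, for the complex Monge--Amp\`ere equation with a quadratic lower bound; see also \cite{CL}. A maximum principle compares the difference on two sublevel sets, and the two barrier estimates make the resulting recursion summable. This bounds the partial Laplacians of $u$ in terms of the ellipsoid at any large height.

Last, as in \cite{ZZ}, we use the Hessian at one fixed point to keep the ellipsoids from degenerating. The Hessian is then globally bounded, and the Evans--Krylov theorem applies.

Section~\ref{sec:algebra} contains the algebra. The barrier estimates are in Section~\ref{sec:levels} and the second derivative estimate is in Section~\ref{sec:second}. We prove Theorems~\ref{thm:main} and~\ref{thm:criterion} in Section~\ref{sec:entire}, and Theorem~\ref{thm:almost} in Section~\ref{sec:almost}.

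\section{The elliptic cone and saddle quadratics}\label{sec:algebra}

For symmetric matrices we write $X:Y=\tr(XY)$. The trace of the restriction of $X$ to a subspace $V$ is $\tr_VX$, and $\Delta_Vu=\tr_VD^2u$. The symbol $\Gamma_k$ is used both for matrices and for vectors of eigenvalues. Throughout, $m=n-k+1$ and $f=\sigma_k^{1/k}$.

The following facts are standard; see \cite{Garding,CNS}. The cone $\Gamma_k$ is open and convex, and it is a connected component of $\{\sigma_k>0\}$. Its closure contains the positive semidefinite matrices. The function $f$ is concave on $\cG_k$, and $Df>0$ on $\Gamma_k$. In particular $\sigma_k(X+Y)\ge\sigma_k(X)$ for $X,Y\in\cG_k$. If $B\in\Gamma_k$ and $X$ is symmetric, then
\[
 \sigma_k(sB+X)=\sigma_k(B)\prod_{i=1}^k(s+s_i)
\]
with real $s_i$, and $X\in\cG_k$ exactly when all $s_i\ge0$. Since $\sigma_k(B)\sum_is_i=D\sigma_k(B):X$, it follows that for $X\in\cG_k$ and $s>0$,
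\begin{equation}\label{eq:garding}
 \sigma_k(sB+X)\ge s^{k-1}D\sigma_k(B):X,
 \qquad
 \frac{D\sigma_k(B):X}{\sigma_k(B)}\,B-X\in\cG_k.
\end{equation}
The restriction of a matrix in $\Gamma_k$ to a hyperplane lies in $\Gamma_{k-1}$. By repeated restriction,
\begin{equation}\label{eq:trace}
 \tr_VH>0\qquad\text{if }H\in\Gamma_k\text{ and }\dim V=m.
\end{equation}

\begin{lemma}\label{lem:EK}
An admissible $C^2$ solution of \eqref{eq:main} is smooth. If its Hessian is bounded, it is a quadratic polynomial.
\end{lemma}

\begin{proof}
The set $\mathcal K=\{H\in\Gamma_k:\sigma_k(H)=1,\ |H|\le N\}$ is compact. The operator $X\mapsto\min_{H\in\mathcal K}Df(H):X$ is concave and uniformly elliptic, and it equals $1$ on $\mathcal K$. If $|D^2u|\le N$ on $B_R$, the Evans--Krylov theorem \cite[Chapter~6]{CC} therefore gives $[D^2u]_{C^\gamma(B_{R/2})}\le CR^{-\gamma}$, with $C$ and $\gamma>0$ depending only on $n,k,N$. Smoothness follows from Schauder theory. If $N$ is independent of $R$, let $R\to\infty$.
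\end{proof}

\begin{definition}\label{def:saddle}
Let $A\ge0$ have rank $k$ and nonzero eigenvalues $a_1\ge\cdots\ge a_k$. Let $\Pi$ be the orthogonal projection onto $\ker A$, and put $\eta=2^{-n-1}$. We define
\[
 \omega(A)=a_1\cdots a_k,\qquad \hA=A+a_k\Pi,\qquad B=A-\eta a_k\Pi.
\]
\end{definition}

\begin{lemma}\label{lem:saddle}
With $\omega=\omega(A)$, we have
\begin{equation}\label{eq:saddle}
 B\in\Gamma_k,\qquad \sigma_k(B)\ge\frac\omega2,\qquad
 D\sigma_k(B)\ge\frac\omega2\,\hA^{-1}.
\end{equation}
If $X\in\cG_k$, $\eps>0$, and $\dim V=m$, then
\begin{equation}\label{eq:tracebound}
 \tr_VX\le\frac{2\,\sigma_k(X+\eps B)}{\omega\,\eps^{k-1}}\,\tr_V\hA.
\end{equation}
\end{lemma}

\begin{proof}
Let $j\le k$. In $\sigma_j(B)$, a monomial containing a negative eigenvalue has absolute value at most $\eta a_1\cdots a_j$. There are at most $2^n$ monomials, so $\sigma_j(B)\ge\frac12a_1\cdots a_j$. The $i$-th eigenvalue of $D\sigma_k(B)$ is $\sigma_{k-1}$ of the eigenvalues of $B$ with the $i$-th one deleted. The same count shows that it is at least $\omega/(2a_i)$ for $i\le k$, and at least $\omega/(2a_k)$ for $i>k$. This proves \eqref{eq:saddle}.

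Put $s=D\sigma_k(B):X/\sigma_k(B)\ge0$. By \eqref{eq:garding} and \eqref{eq:trace}, $\tr_VX\le s\tr_VB\le s\tr_V\hA$. The first inequality in \eqref{eq:garding} bounds $s$ and gives \eqref{eq:tracebound}.
\end{proof}

The next lemma is due to Hu and Jiao \cite{HJ}, with a better constant. We include a proof of the version we need.

\begin{lemma}\label{lem:HJ}
Let $\kappa\in\Gamma_{k-1}\subset\R^{n-1}$ satisfy $\kappa_i<1$ for all $i$, and put $\mu_i=\kappa_i/(1-\kappa_i)$. Then $\bigl(\mu,1-\frac1{2n}\bigr)\in\cG_k$.
\end{lemma}

\begin{proof}
Since $\mu_i\ge\kappa_i$, we have $\mu\in\Gamma_{k-1}$. It therefore suffices to show that $\sigma_k(\mu)\ge-(1-\frac1{2n})\sigma_{k-1}(\mu)$.

Let $P(z)=\prod_i(1+z\mu_i)$. For $0\le z\le1$ we have $1+z\mu_i>0$ and $\mu_i/(1+z\mu_i)\ge\kappa_i$. Hence
\[
 P^{(j)}(z)=j!\,P(z)\,\sigma_j\Bigl(\frac{\mu}{1+z\mu}\Bigr)>0
 \qquad(0\le j\le k-1).
\]
The polynomial $g=P^{(k-2)}$ has real roots, none of them in $[0,1]$. Write $g(z)=g(0)\prod_{i=1}^N(1+z\xi_i)$ with $N\le n$ and $\xi_1\ge\cdots\ge\xi_N>-1$. Since $g'(0)$ and $g'(1)$ are positive,
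\[
 S:=\sum_i\xi_i>0,\qquad \sum_i\frac{\xi_i}{1+\xi_i}>0.
\]
The second inequality has two consequences. First,
\[
 \frac{\sum_i\xi_i^2}{1+\xi_1}\le\sum_i\frac{\xi_i^2}{1+\xi_i}<S.
\]
Second, $\sum_{i\ge2}\xi_i/(1+\xi_i)>-1$. Jensen's inequality for the increasing convex function $b\mapsto b/(1-b)$ then gives $S-\xi_1\ge-1+1/N$. Therefore
\[
 \frac{k\sigma_k(\mu)}{\sigma_{k-1}(\mu)}=\frac{g''(0)}{g'(0)}
 =S-\frac{\sum_i\xi_i^2}{S}\ge S-1-\xi_1\ge-2+\frac1n.
\]
As $k\ge2$, this proves the lemma.
\end{proof}

\section{Estimates for sublevel sets}\label{sec:levels}

In this section and the next, $u\in C^2(\R^n)$ is a nonnegative solution of \eqref{eq:main}, and $\Omega_t=\{u<t\}$. We assume there are $\omega>0$ and $t_0>2u(0)$ with the following property. For each $t\ge t_0$, some matrix $A_t\ge0$ of rank $k$ satisfies
\begin{equation}\label{eq:H}
 \Omega_t\subset\{x^TA_tx\le t\},\qquad \omega(A_t)=\omega.
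\end{equation}
No relation between different matrices $A_t$ is assumed. The constants $c,C>0$ depend only on $n,k,\omega$.

Let $a_i(t)$, $\hA_t$, and $B_t$ be as in Definition~\ref{def:saddle}. For a unit vector $\nu$, set
\[
 R_t(\nu)=\bigl(t\,\nu^T\hA_t^{-1}\nu\bigr)^{1/2},\qquad
 r_t=\min_\nu R_t(\nu).
\]
Thus $R_t$ is the support function of the ellipsoid $\{x^T\hA_tx\le t\}$, and $r_t$ is its shortest semiaxis.

\begin{theorem}\label{thm:levels}
The solution $u$ is admissible and smooth. There is $\beta=\beta(n,k)\in(0,1)$ such that for $t\ge t_0$ and $x,y\in\R^n$,
\begin{equation}\label{eq:holder}
 \bigl|\min\{u(x),t\}-\min\{u(y),t\}\bigr|\le Ct\Bigl(\frac{|x-y|}{r_t}\Bigr)^\beta.
\end{equation}
Moreover, for $T\ge t\ge t_0$ and every integer $j\ge0$,
\begin{equation}\label{eq:expand}
 R_T\ge cR_t,\qquad R_{2^jt}\ge c\,(j+1)R_t.
\end{equation}
\end{theorem}

Both estimates come from one comparison argument, applied to two distance functions.

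\subsection{The elliptic branch}

For $z\in\Omega_t$, put
\[
 q_{t,z}(x)=\tfrac12(x-z)^TB_t(x-z).
\]
By \eqref{eq:H}, $(x-z)^TA_t(x-z)\le4t$ on $\overline\Omega_t$. Since $B_t$ is negative definite on $\ker A_t$,
\begin{equation}\label{eq:q}
 q_{t,z}\le2t\ \text{ on }\overline\Omega_t,\qquad
 q_{t,z}(x)\to-\infty\ \text{ as }|x|\to\infty\text{ in }\overline\Omega_t.
\end{equation}
This lets us use the maximum principle when $\Omega_t$ is unbounded.

\begin{lemma}\label{lem:branch}
If \eqref{eq:H} holds for a single $t>2u(0)$, then $u$ is admissible and $\omega\le2\cdot4^k$.
\end{lemma}

\begin{proof}
The function $u-\frac14q_{t,0}$ is less than $t/2$ at zero and at least $t/2$ on $\partial\Omega_t$. By \eqref{eq:q}, it attains its minimum over $\overline\Omega_t$ in the interior. At that point $D^2u\ge B_t/4$, so $D^2u\in\Gamma_k$ and $1\ge4^{-k}\omega/2$. Since $\Gamma_k$ is a component of $\{\sigma_k>0\}$, the Hessian lies in $\Gamma_k$ everywhere.
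\end{proof}

By Lemma~\ref{lem:EK}, $u$ is smooth.

\subsection{Two barriers}

Fix
\[
 \alpha=\frac1{4n},\qquad \beta=\frac{2\alpha}{2+(k-1)\alpha}.
\]

\begin{lemma}\label{lem:barrier}
Let $t\ge t_0$ and $0<s\le t$. Define a function $\delta$ on $\overline\Omega_s$ and a number $R$ in one of two ways.
\begin{enumerate}
\item[(a)] The level $s$ is a regular value of $u$, $\delta=\dist(\cdot,\partial\Omega_s)$, and $R=r_t$.
\item[(b)] $\Omega_s\subset\{\nu\cdot x<b\}$ for a unit vector $\nu$, $\delta(x)=b-\nu\cdot x$, and $R=R_t(\nu)$.
\end{enumerate}
Then for every $z\in\Omega_s$,
\begin{equation}\label{eq:barrier}
 s-u(z)\le Ct\Bigl(\frac{\delta(z)}R\Bigr)^\beta.
\end{equation}
\end{lemma}

\begin{proof}
For $\eps>0$, define $\rho>0$ by $\rho^2=\frac14\omega\alpha^2\eps^{k-1}R^2$. With $q=q_{t,z}$, consider
\[
 \Psi=s-u-t(\delta/\rho)^\alpha+\eps(q-2t)\qquad\text{on }\overline\Omega_s.
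\]
We claim that $\Psi\le0$. By \eqref{eq:q}, $\Psi\le0$ on $\partial\Omega_s$ and $\Psi\to-\infty$ at infinity. If the claim fails, $\Psi$ has a positive maximum at some $x\in\Omega_s$. Write $d=\delta(x)>0$. Since $s-u\le t$, we have $d<\rho$.

Define a smooth positive function $\varphi$ near $x$ by
\[
 t(\varphi/\rho)^\alpha=s-u+\eps(q-2t)-\Psi(x).
\]
Then $\varphi\le\delta$, with equality at $x$. Differentiating twice at $x$, we obtain
\begin{equation}\label{eq:phi}
 D^2u-\eps B_t=t\alpha\rho^{-\alpha}d^{\alpha-2}
 \bigl(-d\,D^2\varphi+(1-\alpha)D\varphi\otimes D\varphi\bigr).
\end{equation}
We show that in both cases there is a unit vector $\nu$ with $R_t(\nu)\ge R$ and
\begin{equation}\label{eq:jet}
 D\varphi=-\nu,\qquad
 -d\,D^2\varphi+\bigl(1-\tfrac1{2n}\bigr)\nu\nu^T\in\cG_k.
\end{equation}
In case (b), this holds because $\delta$ is affine and hence $D^2\varphi\le0$.

In case (a), let $y$ be a point of $\partial\Omega_s$ nearest to $x$. Then $y=x+d\nu$, where $\nu=Du(y)/|Du(y)|$. The second fundamental form $\mathrm{II}=D^2u(y)|_{\nu^\perp}/|Du(y)|$ lies in $\Gamma_{k-1}$. For $\zeta\perp\nu$, there is a curve
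\[
 y(\tau)=y+\tau\zeta-\tfrac12\tau^2\,\mathrm{II}(\zeta,\zeta)\nu+O(\tau^3)
\]
in $\partial\Omega_s$. Let $\xi\in\R^n$ have component $\xi'$ in $\nu^\perp$. Then
\[
 \varphi(x+\tau\xi)\le|y(\tau)-x-\tau\xi|
 =d-\tau\,\xi\cdot\nu+\frac{\tau^2}2\Bigl(\frac{|\zeta-\xi'|^2}d-\mathrm{II}(\zeta,\zeta)\Bigr)+O(\tau^3).
\]
Thus $D\varphi=-\nu$. In a basis where $d\,\mathrm{II}=\diag(\kappa_i)$, we also get
\[
 d\,D^2\varphi(\xi,\xi)\le\sum_{i<n}\bigl((\zeta_i-\xi_i)^2-\kappa_i\zeta_i^2\bigr)
 \qquad\text{for all }\xi,\zeta.
\]
For each $\xi$ the right side must be bounded below in $\zeta$, which forces $\kappa_i<1$. Taking $\zeta_i=\xi_i/(1-\kappa_i)$ gives $-d\,D^2\varphi\ge\diag(\mu,0)$, with $\mu_i=\kappa_i/(1-\kappa_i)$. Now \eqref{eq:jet} follows from Lemma~\ref{lem:HJ}.

We have $1-\alpha=(1-\frac1{2n})+\alpha$ and $d<\rho$. So \eqref{eq:phi} and \eqref{eq:jet} give
\[
 D^2u-\eps B_t-t\alpha^2\rho^{-2}\nu\nu^T\in\cG_k.
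\]
By \eqref{eq:garding} and \eqref{eq:saddle},
\[
 1=\sigma_k(D^2u)\ge\sigma_k\bigl(\eps B_t+t\alpha^2\rho^{-2}\nu\nu^T\bigr)
 \ge\frac{\omega\alpha^2\eps^{k-1}R_t(\nu)^2}{2\rho^2}\ge2.
\]
This contradiction proves the claim.

The inequality $\Psi(z)\le0$ reads
\[
 s-u(z)\le Ct\,\eps^{-(k-1)\alpha/2}\bigl(\delta(z)/R\bigr)^\alpha+2\eps t.
\]
The choice $\eps=(\delta(z)/R)^\beta$ gives \eqref{eq:barrier}.
\end{proof}

\subsection{Continuity and expansion}

\begin{proof}[Proof of Theorem~\ref{thm:levels}]
For \eqref{eq:holder}, we may assume $u(x)<\min\{u(y),t\}$. Let $s$ be a regular value between these two numbers. Then $\dist(x,\partial\Omega_s)\le|x-y|$. Apply Lemma~\ref{lem:barrier}(a) and, using Sard's theorem, let $s$ increase to $\min\{u(y),t\}$.

For \eqref{eq:expand}, let $\ell_t(\nu)=\sup_{\Omega_t}\nu\cdot x$, which may be infinite. If it is finite, apply Lemma~\ref{lem:barrier}(b) with $s=t$, $b=\ell_t(\nu)$, and $z\in\Omega_{t/2}$. In either case we obtain
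\begin{equation}\label{eq:support}
 \ell_t\ge\ell_{t/2}+cR_t\qquad(t\ge t_0).
\end{equation}
Here $\ell_{t/2}\ge0$, because $0\in\Omega_{t/2}$.

We cla im that for $T,t\ge t_0$ and $L>0$,
\begin{equation}\label{eq:transfer}
 \ell_T\ge LR_t\quad\Longrightarrow\quad R_T\ge\frac L{\sqrt2}R_t,
\end{equation}
where both inequalities are meant for all $\nu$. The hypothesis says that the closed convex hull of $\Omega_T$ contains $\{x^T\hA_tx\le L^2t\}$. By \eqref{eq:H}, $A_T/T\le L^{-2}\hA_t/t$. Comparing $k$-th eigenvalues gives $a_k(T)/T\le L^{-2}a_k(t)/t$. Since $\hA_T\le A_T+a_k(T)\Id$ and $a_k(t)\Id\le\hA_t$, we get $\hA_T/T\le2L^{-2}\hA_t/t$. Inverting proves \eqref{eq:transfer}.

If $T\ge t$, then $\ell_T\ge\ell_t\ge cR_t$, so \eqref{eq:transfer} gives the first inequality in \eqref{eq:expand}. Summing \eqref{eq:support} and using that inequality, we find
\[
 \ell_{2^jt}\ge c\sum_{i=0}^jR_{2^it}\ge c\,(j+1)R_t.
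\]
Another application of \eqref{eq:transfer} gives the second.
\end{proof}

\section{Second derivative estimates}\label{sec:second}

We keep the assumptions of Section~\ref{sec:levels}. The H\"older estimate only sees the shortest axis. The next theorem also gives control along the long axes.

\begin{theorem}\label{thm:second}
For every $t\ge t_0$ and every subspace $V$ of dimension $m$,
\begin{equation}\label{eq:second}
 \Delta_Vu\le C\tr_V\hA_t\qquad\text{in }\Omega_t.
\end{equation}
\end{theorem}

\subsection{Averages along a subspace}

Fix $V$ and $h>0$. Let $G\ge0$ be the Green function of $-\Delta$ on the ball $V\cap B_h$, with pole at zero. It is radial and has integral $h^2/(2m)$. Define
\[
 U(x)=\frac{2m}{h^2}\int_{V\cap B_h}G(z)\,u(x+z)\,dz.
\]
The function $U$ is smooth, and its Hessian is an average of Hessians of $u$. By concavity,
\begin{equation}\label{eq:Usub}
 D^2U\in\Gamma_k,\qquad f(D^2U)\ge1.
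\end{equation}

Let $\bar u_r(x)$ be the mean of $u$ over the sphere of radius $r$ about $x$ in $x+V$. By \eqref{eq:trace}, it increases with $r$, so $u\le U\le\bar u_h$. Green's formula gives $\Delta_VU=2mh^{-2}(\bar u_h-u)$. Hence
\begin{equation}\label{eq:green}
 0\le U-u\le\frac{h^2}{2m}\Delta_VU.
\end{equation}
By Taylor's formula, $h^{-2}(U-u)\to c_m\Delta_Vu$ as $h\to0$, where $c_m>0$ depends only on $m$.

Set $M(t)=\sup_{\Omega_t}(U-u)$. Apply \eqref{eq:holder} at height $2t$, and note that $r_{2t}\ge cr_t$. For $x\in\Omega_t$ and $|z|\le h$, we obtain
\[
 \min\{u(x+z),2t\}-u(x)\le C_1t\,(h/r_t)^\beta,
\]
with $C_1=C_1(n,k,\omega)$. If the right side is at most $t/2$, the minimum equals $u(x+z)$. Therefore
\begin{equation}\label{eq:Mbound}
 M(t)\le C_1t\,(h/r_t)^\beta\qquad\text{whenever }C_1(h/r_t)^\beta\le\tfrac12.
\end{equation}

\subsection{Comparison of two heights}

\begin{lemma}\label{lem:step}
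Let $t\ge t_0$, $\Lambda\ge4$, and $T=\Lambda t$. If $M(T)\le T/2$, then
\[
 M(t)\le\frac4\Lambda M(T)+C\Lambda^{k-1}h^2\tr_V\hA_T.
\]
\end{lemma}

\begin{proof}
We may assume $M(T)>0$. Put $\tau=2M(T)/T\in(0,1]$ and $\eps=1/(2\Lambda)$. Fix $z\in\Omega_t$, let $q=q_{T,z}$, and consider
\[
 \Phi=U-u-\tau(u-\eps q)\qquad\text{on }\overline\Omega_T.
\]
By \eqref{eq:q}, $\eps q\le t$ and $\Phi\to-\infty$ at infinity. We have $\Phi(z)>(U-u)(z)-\tau t\ge-\tau t$, while on $\partial\Omega_T$,
\[
 \Phi\le M(T)-\tau(T-t)=-\tau(T/2-t)\le-\tau t.
\]
Thus $\Phi$ attains its maximum at an interior point $x$. Since $u\ge0$, we have $\Phi(x)\le(U-u)(x)+\tau t$. Hence
\begin{equation}\label{eq:twopoints}
 (U-u)(z)\le(U-u)(x)+2\tau t=(U-u)(x)+\frac4\Lambda M(T).
\end{equation}

Let $X=D^2U(x)$. The second derivative test gives $X+\tau\eps B_T\le(1+\tau)D^2u(x)$. By concavity of $f$ and \eqref{eq:Usub},
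\[
 1+\tau\ge f(X+\tau\eps B_T)\ge(1-\tau)f(X)+\tau f(X+\eps B_T)
 \ge1-\tau+\tau f(X+\eps B_T).
\]
So $f(X+\eps B_T)\le2$, however small $\tau$ is. By \eqref{eq:green} and \eqref{eq:tracebound},
\[
 (U-u)(x)\le\frac{h^2}{2m}\tr_VX\le C\Lambda^{k-1}h^2\tr_V\hA_T.
\]
Insert this in \eqref{eq:twopoints} and take the supremum over $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Let $N=8^{1/\beta}\ge8$. By \eqref{eq:expand}, there is $\Lambda=\Lambda(n,k,\omega)\ge4$ with $R_{\Lambda s}\ge NR_s$ for all $s\ge t_0$. For $t_j=\Lambda^jt$, $j\ge1$, it follows that
\[
 r_{t_j}\ge N^jr_t,\qquad \hA_{t_j}\le(\Lambda N^{-2})^j\hA_t.
\]
Take $h$ so small that $C_1(h/r_t)^\beta\le1/2$. By \eqref{eq:Mbound}, $M(t_j)\le8^{-j}t_j/2$. Hence Lemma~\ref{lem:step} applies to each pair of consecutive heights. After $J$ steps,
\[
 M(t)\le\Bigl(\frac4\Lambda\Bigr)^JM(t_J)
 +Ch^2\sum_{j=0}^{J-1}\Bigl(\frac4\Lambda\Bigr)^j\tr_V\hA_{t_{j+1}}
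 \le2^{-J}t+Ch^2\sum_{j=0}^{\infty}\Bigl(\frac4{N^2}\Bigr)^j\tr_V\hA_t.
\]
Letting $J\to\infty$ gives $M(t)\le Ch^2\tr_V\hA_t$, with $C$ independent of $h$. Divide by $h^2$ and let $h\to0$.
\end{proof}

\section{Entire solutions}\label{sec:entire}

We first bound the shadows of a convex set on which a subsolution is bounded.

\begin{lemma}\label{lem:shadow}
Let $v\in C(\R^n)$. Suppose $\sigma_k(D^2\phi)\ge c_0>0$ for every convex quadratic polynomial $\phi$ that touches $v$ locally from above at some point. If $K$ is an open convex set and $0\le v\le t$ on $K$, then $\mathcal S_k(K)\le C(n,k,c_0)\,t^{k/2}$.
\end{lemma}

\begin{proof}
Assume first that $K$ is bounded. By John's lemma, $K$ contains an ellipsoid $E=\{(x-z)^TA(x-z)<t\}$ and lies in the $n$-fold dilation of $\overline E$ about $z$. The function $v-2(x-z)^TA(x-z)$ is nonnegative at $z$ and negative on $\partial E$. It has an interior maximum, so $\sigma_k(4A)\ge c_0$. The product of the $k$ largest eigenvalues of $A$ is therefore at least $4^{-k}\binom nk^{-1}c_0$. Project onto the span of the corresponding eigenvectors.

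In general, apply this to $K\cap B_j$ to obtain subspaces $W_j$, and pass to a limit $W$ of a subsequence. For fixed $i$, the volume of $\pi_{W_j}(K\cap B_i)$ converges to that of $\pi_W(K\cap B_i)$. Now let $i\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The three conditions are unchanged when a constant is added to $u$, so we assume $u\ge0$. A quadratic solution that is bounded below is convex and admissible. Thus (i) implies (iii). If (iii) holds, Lemma~\ref{lem:shadow} applies to $v=u$ on $K=\conv\Omega_t$, with bound $Lt$. This gives (ii).

Assume (ii). There are $N>0$ and $t_0>2u(0)$ such that for each $t\ge t_0$, some $k$-dimensional shadow $K=\pi_W(\conv\Omega_t)$ has volume at most $Nt^{k/2}$. The set $K$ is convex and open in $W$, hence bounded. By John's lemma, $z+E\subset\overline K\subset z+kE$ for a point $z$ and a closed ellipsoid $E\subset W$ centered at zero. Since $0\in K$, we get $K\subset2kE$. Enlarge $2kE$ until its volume is exactly $(2k)^kNt^{k/2}$, and take the cylinder over it. This gives \eqref{eq:H} with $\omega=c(k)N^{-2}$.

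By Theorem~\ref{thm:levels}, $u$ is admissible. By \eqref{eq:trace} and compactness of the Grassmannian,
\[
 c_u:=\min_{\dim V=m}\Delta_Vu(0)>0.
\]
The $m$ smallest eigenvalues of $\hA_t$ all equal $a_k(t)$. Apply \eqref{eq:second} at zero, with $V$ spanned by the corresponding eigenvectors. We obtain $a_k(t)\ge c\,c_u$, and hence
\[
 a_1(t)\le\frac{\omega}{a_k(t)^{k-1}}\le Cc_u^{1-k}\qquad\text{for all }t\ge t_0.
\]
Thus the matrices $\hA_t$ are bounded. Since the sets $\Omega_t$ exhaust $\R^n$, estimate \eqref{eq:second} bounds $\Delta_Vu$ on $\R^n$ for every $V$. Summing over the coordinate subspaces of dimension $m$ bounds $\Delta u$. Finally,
\[
 |D^2u|^2=(\Delta u)^2-2\sigma_2(D^2u)\le(\Delta u)^2.
\]
Lemma~\ref{lem:EK} now gives (i).
\end{proof}

The construction of $A_t$ above uses only one height. Together with the bound on $\omega$ in Lemma~\ref{lem:branch}, it shows that $\mathcal S_k(\Omega_t)\ge c(n,k)t^{k/2}$ for every nonnegative solution and every $t>2u(0)$. This is the lower bound stated in the introduction.

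\begin{proof}[Proof of Theorem~\ref{thm:main}]
Subtract a supporting affine function of $w$ from both $u$ and $w$. Then $u\ge w\ge0$, so $\{u<t\}$ lies in the open convex set $\{w<t\}$. Lemma~\ref{lem:shadow} with $v=w$ gives condition (ii) of Theorem~\ref{thm:criterion}. Hence $u$ is quadratic, and $Q\ge0$ because $u\ge0$.
\end{proof}

\section{Almost convex solutions}\label{sec:almost}

We reduce Theorem~\ref{thm:almost} to the convex case of Theorem~\ref{thm:main}. The use of the Legendre--Lewy transform and the weak Harnack inequality follows \cite{CY,SY,QYZZ}. The main point is that \eqref{eq:almost} makes the least eigenvalue a supersolution where it is negative.

\subsection{An inequality for the least eigenvalue}

We write $\sigma_j(\lambda|a)$ and $\sigma_j(\lambda|ab)$ for $\sigma_j$ with the indicated entries deleted.

\begin{lemma}\label{lem:least}
Let $u$ be a smooth admissible solution satisfying \eqref{eq:almost}, and put $F=D\sigma_k(D^2u)$. Suppose a smooth function $\varphi$ touches $\lambda_{\min}(D^2u)$ from below at a point where $\lambda_{\min}<0$ and $|D^2u|\le N$. Then at that point
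\[
 F:D^2\varphi\le C(n,k,\vartheta,N)\,|D\varphi|^2.
\]
\end{lemma}

\begin{proof}
Choose coordinates in which $D^2u=\diag(\lambda)$, with $\lambda_n=\lambda_{\min}$, and write $F=\diag(F_a)$. Put $\gamma_a=\lambda_a-\lambda_n\ge0$ and $J=\{a:\gamma_a=0\}$. Let $X=D^2u_n$. By \cite[Lemma~5]{BCD},
\[
 u_{abi}=\varphi_i\delta_{ab}\quad(a,b\in J),\qquad
 \varphi_{ii}\le u_{nnii}-2\sum_{b\notin J}\frac{X_{ib}^2}{\gamma_b}.
\]
Differentiating $\log\sigma_k(D^2u)=0$ twice gives $\sum_iF_iu_{nnii}=\mathcal Q(X)$, where
\[
 \mathcal Q(X)=\sum_{a,b}c_{ab}X_{aa}X_{bb}+\sum_{a\ne b}\sigma_{k-2}(\lambda|ab)X_{ab}^2,
 \qquad c_{ab}=-\partial_a\partial_b\log\sigma_k(\lambda).
\]
The quadratic form $\mathcal Q$ is nonnegative by concavity. Let $X'$ be obtained from $X$ by setting the rows and columns in $J$ to zero. Then $|X-X'|\le C|D\varphi|$, so
\[
 \mathcal Q(X)\le\frac2{1+\vartheta}\mathcal Q(X')+C|D\varphi|^2.
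\]
It remains to prove that
\begin{equation}\label{eq:inverse}
 \mathcal Q(X')\le(1+\vartheta)\sum_{a,b\notin J}\frac{F_aX_{ab}^2}{\gamma_b}.
\end{equation}

Condition \eqref{eq:almost} says that $(1+\vartheta)\lambda-\gamma\in\cG_k$. Hence also $(1+\vartheta)\lambda-\gamma_be_b\in\cG_k$. For $a\ne b$, the function $\sigma_{k-1}(\cdot|a)$ is nonnegative at this vector, which gives
\[
 \gamma_b\,\sigma_{k-2}(\lambda|ab)\le(1+\vartheta)F_a.
\]
This bounds the off-diagonal terms in \eqref{eq:inverse}.

The quotient $\sigma_k/\sigma_{k-1}$ is concave on $\Gamma_{k-1}$ \cite{HuSi}. Hence
\[
 \frac{\sigma_k(\lambda)}{\sigma_{k-1}(\lambda|a)}=\lambda_a+\frac{\sigma_k(\lambda|a)}{\sigma_{k-1}(\lambda|a)}
\]
is concave and positive on $\Gamma_k$, and so is nondecreasing in each direction $Y\in\cG_k$. This means that $\sum_bc_{ab}Y_b\ge0$. In particular $c_{ab}\ge0$, and by homogeneity
\[
 \sum_bc_{ab}\gamma_b\le(1+\vartheta)\sum_bc_{ab}\lambda_b=(1+\vartheta)F_a.
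\]
The arithmetic--geometric mean inequality now gives
\[
 \sum_{a,b\notin J}c_{ab}X_{aa}X_{bb}
 \le\sum_{a,b\notin J}c_{ab}\gamma_b\frac{X_{aa}^2}{\gamma_a}
 \le(1+\vartheta)\sum_{a\notin J}\frac{F_aX_{aa}^2}{\gamma_a}.
\]
This proves \eqref{eq:inverse}.
\end{proof}

\subsection{Rigidity}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
The solution is smooth. Normalize $u(0)=0$ and $Du(0)=0$. Put $K=-\lambda_{\min}(D^2u)$ and $K_0=\sup K$. If $K_0\le0$, apply Theorem~\ref{thm:main} with $w=u$. We therefore assume $K_0>0$, and allow constants to depend on $u$.

Where $K>0$, we have $D^2u=(K/\vartheta)\Id+Y$ with $Y\in\cG_k$. By monotonicity and \eqref{eq:garding}, $K^k\le C$ and $K^{k-1}\tr Y\le C$. Hence $K_0<\infty$, and $D^2u$ is bounded on $\mathcal N=\{K>K_0/2\}$.

Let $v=u+\frac12(K_0+1)|x|^2$. Then $D^2v\ge\Id$, so $y=Dv(x)$ is a diffeomorphism of $\R^n$. The Legendre transform $v^*$ satisfies $0<D^2v^*\le\Id$ everywhere, and $D^2v^*\ge c\Id$ on $Dv(\mathcal N)$. Since $F:D^2v_i=0$, the operator $F:D_x^2$ becomes $(D^2v\,F\,D^2v):D_y^2$, with no first order term. It is uniformly elliptic on $Dv(\mathcal N)$.

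For large $L$, regard
\[
 g=1-\exp\bigl(-L\min\{K_0-K,\,K_0/2\}\bigr)
\]
as a function of $y$. By Lemma~\ref{lem:least}, it is a viscosity supersolution of this operator on $Dv(\mathcal N)$. Elsewhere $g$ takes its maximum value, so every lower test has nonpositive Hessian. Thus $g\ge0$ is a supersolution of a Pucci minimal equation on $\R^n$, and $\inf g=0$. The weak Harnack inequality \cite[Theorem~4.8]{CC} gives, for some $p>0$,
\[
 \Bigl(\frac1{|B_R|}\int_{B_R}g^p\,dy\Bigr)^{1/p}\le C\inf_{B_R}g\longrightarrow0
 \qquad\text{as }R\to\infty.
\]
Hence the complement of $Dv(\mathcal N)$ has density zero at infinity. Along a sequence $R\to\infty$, the functions $R^{-2}v^*(Ry)$ therefore converge locally uniformly to a function $W$ with $c\Id\le D^2W\le\Id$. Taking Legendre transforms, we see that $u_R(x)=R^{-2}u(Rx)$ converges locally uniformly to a function $u_\infty$ with bounded Hessian.

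Let $\tilde u$ be a mollification of $u_\infty$. Its Hessian is a limit of averages of Hessians of $u$. So it lies in a compact subset of $\Gamma_k$ that does not depend on the mollifier. Hence, for a fixed $\delta>0$, the function $\psi=\tilde u+\delta(1-|x|^2)$ is admissible. Choose the mollifier so that $|\tilde u-u_R|<\delta/4$ on $\overline B_2$ for all large $R$ in the sequence. Then $\psi-u_R>\delta/2$ on $B_{1/2}$ and $\psi<u_R$ on $\partial B_2$.

We apply the estimate of Chou and Wang \cite[Theorem~4.1]{CW}. If $\psi$ is admissible, $\psi>u_R$ in a bounded domain, and $\psi=u_R$ on its boundary, it bounds $(\psi-u_R)^4|D^2u_R|$ in terms of $n$, $k$, and the $C^1$ norms of $\psi$ and $u_R$. These norms are uniformly bounded on $B_2$, because the $u_R$ are uniformly semiconvex and converge. Thus $|D^2u_R|\le C$ on $B_{1/2}$, and $D^2u$ is bounded on $\R^n$. By Lemma~\ref{lem:EK}, $u$ is quadratic.

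It remains to check \eqref{eq:almost} for $l$-convex solutions. We may assume $l<n$ and $K>0$. We use a classical fact about a polynomial $P$ of degree at least three with real roots: the least roots $z_0,z_1,z_2$ of $P,P',P''$ satisfy
\begin{equation}\label{eq:gaps}
 z_2-z_1\ge z_1-z_0.
\end{equation}
To prove it, we may assume $z_0=-1$ and $z_1=0$. Up to a constant factor, $P(z)=(1+z)\prod_i(1-\xi_iz)$ with $\xi_i>0$ and $\sum_i\xi_i=1$. For $0\le z<1$, put $\mu_i=\xi_i/(1-\xi_iz)$ and $S=\sum_i\mu_i$. By Cauchy--Schwarz,
\[
 S^2\le\sum_i\frac{\mu_i^2}{\xi_i}=S+z\sum_i\mu_i^2.
\]
Therefore
\[
 \frac{P''}{P}=S^2-\sum_i\mu_i^2-\frac{2S}{1+z}\le S-\frac{2S}{1+z}<0.
\]
Since $z_2\ge z_1$ by Rolle's theorem, it follows that $z_2\ge1$, proving \eqref{eq:gaps}.

The number $\rho_j=\sup\{s:D^2u-s\Id\in\Gamma_j\}$ is the least root of the $(n-j)$-th derivative of the characteristic polynomial of $D^2u$. We have $\rho_n=-K$ and $\rho_l\ge0$. By \eqref{eq:gaps},
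\[
 \rho_k\ge\rho_k-\rho_l\ge\frac{l-k}{n-l}(\rho_l-\rho_n)\ge\frac{l-k}{n-l}K.
\]
Thus \eqref{eq:almost} holds with $\vartheta=(n-l)/(l-k)$, which is less than one when $2l>n+k$.
\end{proof}

\end{document}
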